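\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oc}{\mathbb O}
\newcommand{\cA}{\mathcal A}
\newcommand{\half}{\tfrac12}
\newcommand{\tC}{\mathrm{3C}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}

\title{Axial algebras of Jordan type without primitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{axis of Jordan type $\eta$} in a commutative algebra is an
idempotent whose eigenspaces multiply as they do in a Jordan algebra,
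with $\eta$ in place of $\half$. The existing theory assumes that
axes are primitive, and Cuypers asked whether this assumption can be
removed. We remove it for $\eta\neq\half$. Two axes generate an
algebra of dimension at most six, and finitely many axes always have
a finite Miyamoto group. Outside characteristics two and three, the
Miyamoto groups that occur are exactly the subdirect products of
$3$-transposition groups that have trivial center. The algebras are
far more varied than their groups. Octonion triality gives an
infinite family of simple examples with $\eta=\frac14$, and for each
$\eta$ every commutative algebra of countable dimension embeds in an
algebra generated by three axes.
\end{abstract}

\section{Introduction}

In this paper $\F$ is a field whose characteristic is not two. Unless
we say otherwise, algebras over $\F$ are commutative, but they need
not be associative, unital, or of finite dimension. We write $L_a$
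for multiplication by the element $a$ of the algebra $A$, and
$A_\lambda(a)$ for the $\lambda$-eigenspace of $L_a$.

Let $\eta\in\F\setminus\{0,1\}$. An idempotent $a$ is an
\emph{$\eta$-axis}, or an \emph{axis of type $\eta$}, if:
\begin{enumerate}[(a)]
\item $A=A_1(a)\oplus A_0(a)\oplus A_\eta(a)$;
\item $A_1(a)$ and $A_0(a)$ are subalgebras, and $A_1(a)A_0(a)=0$;
\item the linear map $\tau(a)$ that is $1$ on $A_1(a)\oplus A_0(a)$
and $-1$ on $A_\eta(a)$ is an automorphism of $A$.
\end{enumerate}
An algebra generated by $\eta$-axes has \emph{Jordan type $\eta$}.
For a set $\cA$ of axes, the \emph{Miyamoto group} is
$G=\langle\tau(a)\mid a\in\cA\rangle$. The union of the $G$-orbits of
the members of $\cA$ is denoted $\bar\cA$, and the nontrivial
$\tau(a)$ with $a\in\bar\cA$ are the \emph{Miyamoto involutions}.

The axis $a$ is \emph{primitive} if $A_1(a)=\F a$. Hall, Rehren, and
Shpectorov \cite{HRS} determined the algebras generated by two
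primitive $\eta$-axes. They deduced that for $\eta\neq\half$ the
Miyamoto involutions of primitive axes are \emph{$3$-transpositions}:
the product of any two has order at most three. Cuypers
\cite[Problem~4.1]{GS} asked whether a theory can be built without
primitivity. We show that it can, for every $\eta\neq\half$.
\emph{No axis below is assumed to be primitive.}

The first result is a theorem of Sakuma type. The $3$-dimensional
algebra $\tC(\eta)$ is recalled in Section~\ref{sec-eg}.

\begin{theorem}\label{thm-two}
Let $\eta\neq\half$. An algebra generated by two $\eta$-axes is a
quotient of the $6$-dimensional algebra $E(\eta)\oplus\F\oplus\F$,
which is itself generated by two $\eta$-axes. Here
$E(\eta)=\tC(\eta)\oplus\F$ if $\eta\neq2$, while $E(2)$ is $\tC(-1)$
with an identity element adjoined.
\end{theorem}

A product of two Miyamoto involutions can now have order six, so this
theorem does not place the Miyamoto group in a class of groups that
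has been classified. Our main result does.

Let $G$ be a group generated by a normal set $D$ of involutions. We
call $(G,D)$ a \emph{subdirect product of $3$-transposition groups}
if $G$ has a family of normal subgroups $K_i$, with trivial
intersection, such that the product of any two members of $D$ has
order at most three modulo each $K_i$.

\begin{theorem}\label{thm-main}
Let $A$ be generated by a set $\cA$ of axes whose types, not
necessarily equal, are all different from $\half$. Let $G$ be the
Miyamoto group and $D$ the set of Miyamoto involutions. Then $G$ is
locally finite and has trivial center. If the characteristic is not
three, then $(G,D)$ is a subdirect product of $3$-transposition
groups. In characteristic three this holds modulo a normal
$3$-subgroup.
\end{theorem}

\begin{corollary}\label{cor-main}
In the situation of Theorem~\ref{thm-main}:
\begin{enumerate}[\upshape(a)]
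\item if $\cA$ is finite, then $G$ and $\bar\cA$ are finite;
\item if $G$ is a finite almost simple group, then $D$ is a set of
$3$-transpositions.
\end{enumerate}
\end{corollary}

Thus the finite almost simple groups that arise are still those on
Fischer's list \cite{Fi,CH}. There is a converse to the theorem, so
that outside characteristic three the Miyamoto groups are determined
exactly.

\begin{theorem}\label{thm-converse}
Let $(G,D)$ be a subdirect product of $3$-transposition groups with
$Z(G)=1$. For every $\F$ and every $\eta\neq0,1$ there is an algebra
of Jordan type $\eta$ with Miyamoto group $G$ and set of Miyamoto
involutions $D$.
\end{theorem}

The value $\half$ must be excluded from Theorem~\ref{thm-main}. For
that value, every group with trivial center that is generated by
involutions is a Miyamoto group (Example~\ref{eg-half}).

In the primitive case with $\eta\neq\half$, the group essentially
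determines the algebra, which is a quotient of a Matsuo algebra. One
might therefore expect all algebras of Jordan type to be assembled
from Matsuo algebras in some simple way. This is not so. Let $\Oc$ be
the real octonions, and let $P_n$ be the space of
$\mathrm O(8)$-invariant tensors in $\Oc^{\otimes n}$.

\begin{theorem}\label{thm-oct}
Let $n\geq6$ be even. Under the symmetrized product of
$\Oc^{\otimes n}$, the space $P_n$ is a simple algebra of Jordan type
$\frac14$ with a positive definite associative form. It is generated
by $n-1$ axes with Miyamoto group $\Sym(n)$, and multiplication by
these axes acts irreducibly on $P_n$. For each of them the
$1$-eigenspace is isomorphic to $P_{n-2}$, and the $0$-eigenspace is
at least as large.
\end{theorem}

The first dimensions are $15$, $105$, and $945$. Our last result
shows that Theorem~\ref{thm-two} has no analogue for three
generators, although the group and the axis set $\bar\cA$ stay
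finite.

\begin{theorem}\label{thm-wild}
Let $\eta\neq0,1$. Every commutative $\F$-algebra of at most
countable dimension is a subalgebra of an algebra generated by a set
$\cA$ of three $\eta$-axes, with $|\bar\cA|=6$ and Miyamoto group
$\Sym(4)$.
\end{theorem}

Two lines of earlier work lead to these results. The first comes from
vertex operator algebras. There Miyamoto \cite{Mi} introduced the
involutions and found the first $3$-transposition theorem, Matsuo
\cite{Ma} studied the resulting groups and algebras, and Sakuma
\cite{Sa} proved the model for all later $2$-generator theorems. The
second is the axiomatic theory begun in \cite{HRS}. It has since
produced an associative form on every primitive algebra of Jordan
type \cite{HSS}, results on three and four generators \cite{GSt,DRS},
the theory of solid subalgebras \cite{GSS,De}, and a study of pairs
of primitive axes of different types \cite{RS}. All of that theory
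uses the projection of $A$ onto $A_1(a)=\F a$ as a linear functional,
and no such functional is available here.

From \cite{HRS} we keep the Seress Lemma and the element
$\sigma=ab-\eta a-\eta b$. Two further ideas drive the proofs. First,
the operator $L_\sigma$ can take over the role of the missing
scalars. Second, the commutator $[L_a,L_b]$ depends only on $a-b$.
This allows a relation in one dihedral subgroup to be spread over the
whole Miyamoto group. Our only deep input, as in \cite{HRS}, is the
local finiteness of $3$-transposition groups, due to Cuypers and Hall
\cite{CH}.

Section~\ref{sec-fus} collects the basic properties of axes.
Section~\ref{sec-eg} gives examples and proves
Theorem~\ref{thm-converse}. Theorem~\ref{thm-two} is proved in
Section~\ref{sec-two}, and Theorem~\ref{thm-main} in
Section~\ref{sec-auto}. The last two sections contain the
constructions for Theorems~\ref{thm-oct} and~\ref{thm-wild}.

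\section{Fusion and axes}\label{sec-fus}

Conditions (b) and (c) of the introduction say that the eigenspaces
of an $\eta$-axis obey the usual fusion table of Jordan type:
\[
\begin{array}{c||cc|c}
\star&1&0&\eta\\ \hline\hline
1&1&\emptyset&\eta\\
0&\emptyset&0&\eta\\ \hline
\eta&\eta&\eta&1,0
\end{array}
\]
We allow any of the eigenspaces to be zero, and we regard each axis
as given together with a type. Maps act on the left. The algebra
obtained from $A$ by adjoining an identity element is denoted
$\hat A$.

\begin{lemma}\label{lem-basic}
Let $a$ be an $\eta$-axis of $A$.
\begin{enumerate}[\upshape(a)]
\item The projections onto the three eigenspaces are polynomials in
$L_a$, and
\begin{equation}\label{eq-tau}
\tau(a)=1-\frac{2}{\eta(1-\eta)}\,(L_a-L_a^2).
\end{equation}
\item If $g$ is an automorphism, then $ga$ is an $\eta$-axis and
$\tau(ga)=g\tau(a)g^{-1}$.
\item \textup{(Seress Lemma)} If $\tau(a)$ fixes $y$, then $L_y$
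commutes with $L_a$.
\item The element $a$ is an $\eta$-axis of $\hat A$ and of every
subalgebra containing it.
\item If $A$ has an identity element, then $1-a$ is a
$(1-\eta)$-axis, and $\tau(1-a)=\tau(a)$.
\end{enumerate}
Moreover, an element of a direct product of algebras is an
$\eta$-axis if all its coordinates are.
\end{lemma}

\begin{proof}
In (c) we have $y\in A_1(a)\oplus A_0(a)$, so by the fusion table
$L_y$ preserves each eigenspace of $L_a$. In (d), the $0$-eigenspace
in $\hat A$ is $A_0(a)\oplus\F(1-a)$, and $1-a$ acts on the
eigenspaces for $1,0,\eta$ as the scalars $0,1,1-\eta$. The remaining
statements follow directly from the definition.
\end{proof}

Each $\tau(a)$ fixes the identity element of $\hat A$. So passing
from $A$ to $\hat A$ does not change the Miyamoto group.

\section{Examples}\label{sec-eg}

\begin{example}\label{eg-matsuo}
Let $D$ be a normal set of $3$-transpositions in a group. The
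\emph{Matsuo algebra} $M_\eta(D)$ has a basis of idempotents $p_t$,
for $t\in D$, with
\[
p_sp_t=0\ \text{ if }|st|=2,\qquad
p_sp_t=\tfrac\eta2(p_s+p_t-p_{sts})\ \text{ if }|st|=3.
\]
By \cite[Theorem~1.5 and Section~6]{HRS}, each $p_s$ is a primitive
$\eta$-axis, and $\tau(p_s)p_t=p_{sts}$. When $|st|=3$, the component
of $p_t$ in $A_1(p_s)$ is $\frac\eta2p_s$. The three transpositions
of $\Sym(3)$ give the algebra $\tC(\eta)$, whose basis we write as
$c_i$, for $i\in\Z/3\Z$.
\end{example}

\begin{example}\label{eg-six}
Let $\eta\neq\half$. If $\eta\neq2$, put $x_i=(c_i,1)$ in
$E(\eta)=\tC(\eta)\oplus\F$. If $\eta=2$, put $x_i=1-c_i$ in $E(2)$;
here the characteristic is not three, since $2\neq\half$. In both
cases $x_0,x_1,x_2$ are linearly independent $\eta$-axes, and
$\tau(x_i)$ interchanges the other two. The element
\[
x_0x_1-\tfrac\eta2(x_0+x_1-x_2)
\]
equals $(0,1-\frac\eta2)$ in the first case and
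$-\half(c_0+c_1+c_2)$ in the second. It is not in the span of the
$x_i$, so $x_0$ and $x_1$ generate $E(\eta)$.

Now take the $\eta$-axes $a=(x_0,1,0)$ and $b=(x_1,0,1)$ of
$E(\eta)\oplus\F\oplus\F$. The subalgebra they generate contains
$\tau(b)a-\tau(a)b=(0,1,-1)$ and its square $(0,1,1)$. Hence it is
the whole algebra.
\end{example}

\begin{example}\label{eg-half}
Let $G$ be any group generated by a normal set $D$ of involutions.
Give the group algebra $\F G$ the Jordan product $\half(xy+yx)$. For
$t\in D$, the idempotent $\half(1+t)$ is a $\half$-axis, and the
associated automorphism is conjugation by $t$. These axes generate an
algebra of Jordan type $\half$ with Miyamoto group $G/Z(G)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
Let $D_i$ be the set of nontrivial images of members of $D$ in
$G/K_i$. The group $G$ acts by conjugation on $\prod_iM_\eta(D_i)$.
For $t\in D$, let $a_t$ be the element whose $i$th coordinate is
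$p_{tK_i}$ if $t\notin K_i$, and $0$ otherwise. Then $a_t$ is an
$\eta$-axis, $t$ acts as $\tau(a_t)$, and $ga_t=a_{gtg^{-1}}$ for
$g\in G$. Since $\bigcap_iK_i=1$, the map $t\mapsto a_t$ is
injective. So the kernel of the action of $G$ on the subalgebra
generated by the $a_t$ is $Z(G)=1$.
\end{proof}

\section{Two-generated algebras of Jordan type}\label{sec-two}

In this section $A$ is any algebra with an identity element, $a$ is
an $\eta$-axis, and $b$ is a $\xi$-axis, where $\eta,\xi\neq\half$.
We do not assume that $a$ and $b$ generate $A$. Write
\[
b=b_1+b_0+u,\qquad b_1\in A_1(a),\quad b_0\in A_0(a),\quad
u\in A_\eta(a),
\]
and set
\[
\sigma=ab-\xi a-\eta b,\qquad S=L_\sigma .
\]

\begin{lemma}\label{lem-sigma}
\begin{enumerate}[\upshape(a)]
\item The element $\sigma$ is fixed by $\tau(a)$ and $\tau(b)$, and
$S$ commutes with $L_a$, $L_b$, and $L_u$.
\item $b_1=\frac1{1-\eta}(S+\xi)a$ and $b_0=-\frac1\eta S(1-a)$.
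\item $Su=\pi(\eta,\xi)\,u$, where
$\displaystyle\pi(\eta,\xi)=\frac{\eta(1-\eta-2\eta\xi)}{2(2\eta-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $ab=b_1+\eta u$, we have
\[
\sigma=\bigl((1-\eta)b_1-\xi a\bigr)-\eta b_0\in A_1(a)\oplus A_0(a).
\]
The two summands are $a\sigma=Sa$ and $(1-a)\sigma=S(1-a)$, which
gives (b). Also $\tau(a)$ fixes $\sigma$, and by symmetry so does
$\tau(b)$. By the Seress Lemma, $S$ commutes with $L_a$ and $L_b$. It
therefore commutes with $\tau(a)$, and so with
$L_u=\half(L_b-\tau(a)L_b\tau(a))$. This proves (a).

Since $L_u$ commutes with $S$ and $ua=\eta u$, part (b) gives
\[
ub_1=\frac{\eta}{1-\eta}(S+\xi)u,\qquad
ub_0=-\frac{1-\eta}{\eta}Su .
\]
The component in $A_\eta(a)$ of the equation $b^2=b$ is
$2u(b_1+b_0)=u$. Multiplying it by $\eta(1-\eta)$, we get
\[
2\bigl(\eta^2-(1-\eta)^2\bigr)Su+2\eta^2\xi u=\eta(1-\eta)u,
\]
which is (c).
\end{proof}

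\begin{lemma}\label{lem-mixed}
If $\xi\notin\{\eta,1-\eta\}$, then $\tau(a)$ fixes $b$ and $\tau(b)$
fixes $a$. In particular $\tau(a)$ and $\tau(b)$ commute.
\end{lemma}

\begin{proof}
We have
\[
\pi(\eta,\xi)-\pi(\xi,\eta)
=\frac{(\eta-\xi)(\eta+\xi-1)}{2(2\eta-1)(2\xi-1)}\neq0 .
\]
Let $N=S-\pi(\xi,\eta)$ and $y=Na$. The operator $N$ commutes with
$L_a$ and $L_b$. By Lemma~\ref{lem-sigma}(c) with the two axes
interchanged, $N$ kills the component of $a$ in $A_\xi(b)$. So
$y\in A_1(a)$, and $\tau(b)$ fixes $y$. Applying the Seress Lemma for
$a$ and then for $b$, we find
\[
a(yb)=y(ab)=b(ya)=yb .
\]
Thus $N(ab)=yb$ lies in $A_1(a)$, and its component $\eta Nu$ in
$A_\eta(a)$ vanishes. But $Nu=(\pi(\eta,\xi)-\pi(\xi,\eta))u$. Hence
$u=0$, so $\tau(a)$ fixes $b$. The other statement is symmetric.
\end{proof}

The case $\xi=1-\eta$ reduces to the case $\xi=\eta$ when $b$ is
replaced by $1-b$. So suppose now that $\xi=\eta$, and write
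$\pi=\pi(\eta,\eta)=-\half\eta(1+\eta)$. Let
$H=\langle\tau(a),\tau(b)\rangle$ and $\rho=\tau(a)\tau(b)$, and put
\[
a_{2k}=\rho^{-k}a,\qquad a_{2k+1}=\rho^{-k}b,\qquad t_i=\tau(a_i).
\]
Then $t_i=t_0\rho^i$ and $t_ja_i=a_{2j-i}$ for all integers $i,j$.

\begin{lemma}\label{lem-six}
Let $d=a_0-a_3$, $e=a_0-a_0a_3$, and $e'=a_3-a_0a_3$.
\begin{enumerate}[\upshape(a)]
\item For all $i$ we have $a_i-a_{i+3}=(-1)^id$ and $a_{i+6}=a_i$.
\item The group $H$ fixes $d$, $e$, and $e'$.
\item For $i$ even and $j$ odd, $e\in A_1(a_i)\cap A_0(a_j)$ and
$e'\in A_0(a_i)\cap A_1(a_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each pair $\{a_i,a_{i+1}\}$ is an image of $\{a,b\}$ under $H$, and
$H$ fixes $\sigma$. So Lemma~\ref{lem-sigma} applies to all these
pairs with the same $\sigma$. For the pair $(a,b)$ we have
$a_1+a_{-1}=2(b_1+b_0)$ and $a_1-a_{-1}=2u$. Therefore part (b) of
that lemma gives
\begin{equation}\label{eq-rec}
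s_i:=a_{i-1}+a_i+a_{i+1}
=\frac{2}{\eta(1-\eta)}(S-\pi)a_i-\frac2\eta\,\sigma ,
\end{equation}
while part (c) gives $(S-\pi)a_{i+1}=(S-\pi)a_{i-1}$. Hence $s_i$
depends only on the parity of $i$. So $a_i-a_{i+3}=s_{i+1}-s_{i+2}$
alternates in sign, and (a) follows.

Next $t_jd=a_{2j}-a_{2j-3}=a_{2j}-a_{2j+3}=d$. Since $e-e'=d$ and
$e+e'=d^2$, we have (b).

As $t_0$ fixes $a_3$, the components of $a_3$ in $A_1(a_0)$ and
$A_0(a_0)$ are $a_0a_3$ and $e'$. Likewise the components of $a_0$ in
$A_1(a_3)$ and $A_0(a_3)$ are $a_0a_3$ and $e$. This proves (c) for
$i=0$ and $j=3$, and the other cases follow from (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
We adjoin an identity element and use the notation above. Let $B$ be
the span of $a_0,a_2,a_4,e,e',\sigma$. It contains $d$, and so all
the $a_i$. We check that it is a subalgebra.

The products $a_ie$ and $a_ie'$ lie in $B$ by Lemma~\ref{lem-six}(c),
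and $a_i\sigma$ does by \eqref{eq-rec}. Also
$a_ia_{i\pm1}=\sigma+\eta a_i+\eta a_{i\pm1}$, and every $a_j$ is
congruent modulo $\F d$ to one of $a_{i-1},a_i,a_{i+1}$. Thus
$a_iB\subseteq B$. Next $ee'=0$, so $e^2=ed=e$ and
$(e')^2=-e'd=e'$. By the Seress Lemma $e(ab)=a(eb)=0$, whence
$e\sigma=-\eta e$; similarly $e'\sigma=-\eta e'$. Finally
\[
\sigma^2=S(ab-\eta a-\eta b)=a(Sb)-\eta Sa-\eta Sb\in B .
\]
So two $\eta$-axes always generate an algebra of dimension at most
six.

Now let $A'$ be generated by $\eta$-axes $a'$ and $b'$. Let
$U=E(\eta)\oplus\F\oplus\F$, with the generators $a$ and $b$ of
Example~\ref{eg-six}. The $\eta$-axes $(a,a')$ and $(b,b')$ generate
a subalgebra of $U\oplus A'$ that has dimension at most six and
projects onto both summands. Its projection onto $U$ must be an
isomorphism. Therefore $A'$ is a quotient of $U$.
\end{proof}

For the next section we need to know how $H$ acts on all of $A$.

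\begin{proposition}\label{prop-rho}
Let $a$ and $b$ be axes of any types other than $\half$. Then
$\rho=\tau(a)\tau(b)$ satisfies
\[
\rho^6=1\qquad\text{and}\qquad(\rho^2-1)(\rho^3-1)=0
\]
in $\End(A)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem-mixed} and~\ref{lem-basic}(e) we may assume that
both axes have type $\eta$. Then $\rho^6=t_0t_6=1$.

By the Seress Lemma, $L_{a_0}$ and $L_{a_3}$ commute with each other,
and each commutes with $L_e$ and $L_{e'}$. So $A$ is the direct sum
of the spaces $A_\lambda(a_0)\cap A_\mu(a_3)$, and these are
invariant under $L_e$ and $L_{e'}$. On such a space
$L_e-L_{e'}=\lambda-\mu$. By Lemma~\ref{lem-six}(c) and the rule
$1\star0=\emptyset$, the operator $L_e$ vanishes there if $\lambda=0$
or $\mu=1$, and $L_{e'}$ vanishes if $\lambda=1$ or $\mu=0$. For
$\lambda\neq\mu$ we obtain the following scalars:
\[
\begin{array}{c||ccc|ccc}
(\lambda,\mu)&(1,0)&(\eta,0)&(1,\eta)&(0,1)&(0,\eta)&(\eta,1)\\
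\hline\hline
L_e&1&\eta&1-\eta&0&0&0\\
L_{e'}&0&0&0&1&\eta&1-\eta\\
t_0-t_3&0&-2&2&0&2&-2
\end{array}
\]
For $\lambda=\mu$ we have $L_e=L_{e'}$ and $t_0=t_3$.

The elements $0,1,\eta,1-\eta$ are distinct, so there is a polynomial
$f$ taking the values $0,0,-2,2$ at them. In all cases
\[
t_0-t_3=f(L_e)-f(L_{e'}).
\]
The right side commutes with $t_1$, since $t_1$ fixes $e$ and $e'$.
Conjugation by $t_1$ thus gives $t_0-t_3=t_2-t_5$. Multiplying on the
left by $t_0$, we get $1-\rho^3=\rho^2-\rho^5$, as required.
\end{proof}

\begin{remark}
The $3$-transposition theorem of \cite{HRS} can be read off at this
point. Let $a$ and $b$ be primitive $\eta$-axes. If $d=0$, then
$\rho^3=t_0t_3=1$. Otherwise one of the idempotents $e,e'$ is
nonzero, so $e=a$ or $e'=b$. Then $H$ fixes $a$ or $b$, and
$\rho^2=1$.
\end{remark}

\section{Miyamoto groups of algebras of Jordan type}\label{sec-auto}

We prove a more precise form of Theorem~\ref{thm-main}, in which the
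axes need not generate the algebra.

\begin{theorem}\label{thm-main-bis}
Let $\cA$ be a set of axes of types other than $\half$ in an
arbitrary commutative algebra $A$. Let $G$ be its Miyamoto group and
$D$ the set of Miyamoto involutions.
\begin{enumerate}[\upshape(a)]
\item The group $G$ is locally finite.
\item There is a normal subgroup $R$ such that $G/R$, with the image
of $D$, is a subdirect product of $3$-transposition groups. In
characteristic zero $R=1$. In characteristic $p$ it is a $p$-group,
and it is central if $p\neq3$.
\item The center of $G$ fixes every member of $\cA$.
\end{enumerate}
\end{theorem}

As before, we may assume that $A$ has an identity element. We begin
with parallelograms of axes.

\begin{lemma}\label{lem-par}
Let $\eta\neq\half$, and let $p,q,r,s$ be $\eta$-axes with $p-q=r-s$.
Put $x=p-q$ and $y=p-r$. Then $L_x$ and $L_y$ commute, and
\[
\tau(p)-\tau(q)-\tau(r)+\tau(s)=\frac{4}{\eta(1-\eta)}\,L_xL_y .
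\]
\end{lemma}

\begin{proof}
With $\sigma=pq-\eta p-\eta q$ we have
$x^2=(1-2\eta)(p+q)-2\sigma$. As $L_\sigma$ commutes with $L_p$ and
$L_q$,
\[
[L_{x^2},L_x]=(1-2\eta)[L_p+L_q,L_x]=2(1-2\eta)[L_p,L_x].
\]
The same calculation for the pair $r,s$ gives
$[L_{x^2},L_x]=2(1-2\eta)[L_r,L_x]$. Subtracting, we find
$[L_y,L_x]=0$.

Now $q=p-x$, $r=p-y$, and $s=p-x-y$. So $L_p-L_q-L_r+L_s=0$ and
$L_p^2-L_q^2-L_r^2+L_s^2=2L_xL_y$. The formula follows from
\eqref{eq-tau}.
\end{proof}

Call two automorphisms $g$ and $z$ of $A$ \emph{disjoint} if
\[
(g-1)(z-1)=0=(z-1)(g-1).
\]
The key step is that disjointness survives when just one of the two
is conjugated.

\begin{proposition}\label{prop-spread}
Let $g$ and $z$ be disjoint automorphisms with $z^2=1$, and let $c$
be an axis of type other than $\half$. Then $g$ and
$\tau(c)z\tau(c)$ are disjoint.
\end{proposition}

\begin{proof}
Let $A=A^+\oplus A^-$ be the grading by the eigenspaces of $z$.
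Disjointness says that $g$ fixes $A^-$ pointwise and that
$(g-1)A\subseteq A^+$. Put
\[
x=c-zc\in A^-,\qquad y=c-gc\in A^+ .
\]
As $gx=x$, Lemma~\ref{lem-par} applies to the axes $c,zc,gc,gzc$.

Let $c^+$ be the component of $c$ in $A^+$, so that $y=c^+-gc^+$. For
$w\in A^-$ we have $gw=w$ and $c^+w\in A^-$. Hence
\[
yw=c^+w-g(c^+w)=0 .
\]
Thus $L_y$ vanishes on $A^-$, and so does $L_xL_y$. Since $L_x$ maps
$A^+$ into $A^-$, the operator $L_yL_x$ vanishes on $A^+$. These two
products are equal by Lemma~\ref{lem-par}, so both are zero. The
formula of that lemma now becomes
\[
\tau(c)-\tau(zc)=\tau(gc)-\tau(gzc).
\]

Write $t=\tau(c)$ and $T=t-ztz$. We have just shown that $T$ commutes
with $g$. It anticommutes with $z$, so it maps $A^+$ into $A^-$.
Therefore $(g-1)T$ vanishes on $A^+$, while $T(g-1)$ vanishes on
$A^-$. Again the two products are equal, so both are zero. As
$(g-1)z=g-1=z(g-1)$, this says that
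\[
(g-1)\,t\,(1-z)=0=(1-z)\,t\,(g-1).
\]
Multiply the first equation on the right by $t$ and the second on the
left by $t$. We conclude that $g$ and $tzt$ are disjoint.
\end{proof}

Let $\Lambda$ be the associative algebra spanned by $G$ in $\End(A)$.

\begin{corollary}\label{cor-prime}
For $s,t\in D$ we have
\[
\bigl((st)^2-1\bigr)\,\Lambda\,\bigl((st)^3-1\bigr)=0 .
\]
Consequently, if $P$ is a prime ideal of $\Lambda$, then the
nontrivial images of members of $D$ in $\Lambda/P$ form a normal set
of $3$-transpositions in the image of $G$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop-rho}, $g=(st)^2$ and $z=(st)^3$ are
disjoint, and $z^2=1$. By Proposition~\ref{prop-spread} and induction
on word length, $g$ and $hzh^{-1}$ are disjoint for every $h\in G$.
Hence $(g-1)h(z-1)=0$. A prime ideal therefore contains $g-1$ or
$z-1$.
\end{proof}

The following argument is standard in ring theory; compare \cite{FS}.

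\begin{lemma}\label{lem-ring}
If every prime quotient of a finitely generated unital associative
algebra $\Gamma$ has finite dimension, then so does $\Gamma$.
\end{lemma}

\begin{proof}
An ideal of finite codimension in $\Gamma$ is finitely generated as a
right ideal. So the union of a chain of ideals of infinite
codimension has infinite codimension. If $\Gamma$ has infinite
dimension, Zorn's Lemma then gives an ideal $P$ that is maximal among
those of infinite codimension. Let $I$ and $J$ be ideals properly
containing $P$. They have finite codimension, and $I/IJ$ is a
finitely generated right $\Gamma/J$-module. Hence $IJ$ has finite
codimension and is not contained in $P$. So $P$ is prime, contrary to
the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main-bis}]
For each prime ideal $P$ of $\Lambda$, let $K_P$ be the kernel of the
map from $G$ to the units of $\Lambda/P$. Put $R=\bigcap_PK_P$. By
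Corollary~\ref{cor-prime}, $G/R$ is a subdirect product of
$3$-transposition groups.

The intersection of the prime ideals of a ring is nil, so every
element of $R$ is unipotent. Thus $R$ is a $p$-group in
characteristic $p$ and is torsion-free in characteristic zero. For
$t\in D$ and $r\in R$, the element $t\cdot rtr^{-1}$ lies in $R$, and
its order divides six by Proposition~\ref{prop-rho}. Unless the
characteristic is three, it must be trivial. Then $R$ is central.

(a) Every finite subset of $G$ lies in the Miyamoto group of a finite
subset of $\cA$. So we may assume that $\cA$ is finite, and we must
show that $G$ is finite. By \cite{CH}, a finitely generated group
that is generated by a normal set of $3$-transpositions is finite.
Hence each $G/K_P$ is finite, and each $\Lambda/P$ has finite
dimension. By Lemma~\ref{lem-ring}, so does $\Lambda$.

It follows that $\Lambda$ has finitely many prime ideals and that
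their intersection is nilpotent. So $R$ is nilpotent and has finite
index in $G$; in particular it is finitely generated. In
characteristic $p$ it is a finitely generated nilpotent $p$-group,
and hence finite. In characteristic zero $G/Z(G)$ is finite, so the
derived group $G'$ is finite by Schur's theorem. Also $G/G'$ is
finite, being generated by finitely many involutions. In both cases
$G$ is finite.

(b) It remains only to note that in characteristic zero the
torsion-free group $R$ is trivial, by (a).

(c) Let $a$ and $b$ be two $\eta$-axes. In the notation of
Section~\ref{sec-two}, Lemma~\ref{lem-six}(a) gives
$a_0-a_2=a_3-a_{-1}$. That is,
\begin{equation}\label{eq-center}
(1-\tau(b))\,a=(1-\tau(b))(1-\tau(a))\,b .
\end{equation}
Now let $r\in Z(G)$, let $a\in\cA$ have type $\eta$, and put
$x=a-ra$. Since $\tau(ra)=\tau(a)$, equation \eqref{eq-center} shows
that $\tau(b)$ fixes $x$ for every $\eta$-axis $b$. The same is true
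when $b$ has type $1-\eta$, by Lemma~\ref{lem-basic}(e), and for the
remaining types in $\cA$, by Lemma~\ref{lem-mixed}. So $G$ fixes $x$,
and $r^ka=a-kx$ for all integers $k$. These elements are idempotents,
whence
\[
k^2x^2+k(x-2ax)=0 .
\]
Taking $k=\pm1$, we get $ax=\half x$. As $\half$ is not an eigenvalue
of $L_a$, we conclude that $x=0$.
\end{proof}

If $\cA$ generates $A$, then (c) says that $Z(G)=1$. Thus
Theorem~\ref{thm-main-bis} contains Theorem~\ref{thm-main}. We do not
know whether the normal $3$-subgroup in that theorem is ever needed.

\begin{proof}[Proof of Corollary~\ref{cor-main}]
If $\cA$ is finite, then $G$ is finitely generated and locally
finite, and $\bar\cA$ is a union of finitely many $G$-orbits. This
gives (a). In (b), every nontrivial normal subgroup of $G$ contains
the nonabelian simple socle, and $R=\bigcap_PK_P$ does not. So some
$K_P$ is trivial.
\end{proof}

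\section{Octonions and simple algebras of Jordan type $\frac14$}
\label{sec-oct}

Let $(\cdot,\cdot)$ be the Euclidean inner product on $\Oc$, with
orthonormal basis $e_0=1,e_1,\dots,e_7$. Write $\ell_x$ for left
multiplication by $x$. We use the following classical facts
\cite{CS}.
\begin{enumerate}[(i)]
\item Conjugation $x\mapsto\bar x$ is an isometry of determinant $-1$
that reverses products, and $(xy,z)=(y,\bar xz)=(x,z\bar y)$.
\item If $x$ is a unit vector, then $\ell_x\in\mathrm{SO}(8)$ and
$\ell_x^{-1}=\ell_{\bar x}$. The maps $\ell_i=\ell_{e_i}$ with
$1\leq i\leq7$ are skew-symmetric and anticommute.
\item (Triality) For each $g\in\mathrm{SO}(8)$ there are
$g',g''\in\mathrm{SO}(8)$ with $g(xy)=(g'x)(g''y)$ for all
$x,y\in\Oc$.
\end{enumerate}

Let $n$ be even. Extend the product, the conjugation, the inner
product, and the action of $\mathrm O(8)$ factorwise to
$\Oc^{\otimes n}$. In this section juxtaposition denotes the
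resulting noncommutative product, and $u\circ v=\half(uv+vu)$.

\begin{lemma}\label{lem-closed}
The space $P_n$ is closed under $\circ$, and
$(u\circ v,w)=(v,u\circ w)$ for all $u,v,w\in P_n$.
\end{lemma}

\begin{proof}
Let $u,v\in P_n$. By (iii), $uv$ and $vu$ are invariant under
$\mathrm{SO}(8)$. Conjugation fixes $u$ and $v$, so it interchanges
$uv$ and $vu$. Together with $\mathrm{SO}(8)$ it generates
$\mathrm O(8)$, and therefore $u\circ v\in P_n$. The second statement
follows from (i), since $\bar u=u$.
\end{proof}

All integrals below are over the unit sphere of $\Oc$, with its
invariant probability measure. Put
\[
\iota=\int x\otimes x\,dx=\tfrac18\sum_{i=0}^7e_i\otimes e_i .
\]
Then $\Oc\otimes\Oc=W_1\oplus W_0\oplus W_{1/4}$ as an
$\mathrm O(8)$-module. Here $W_1=\R\iota$, the space $W_0$ consists
of the symmetric tensors perpendicular to $\iota$, and $W_{1/4}$
consists of the skew tensors. Let $\Theta$ be left multiplication by
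$\iota$ on $\Oc\otimes\Oc$.

\begin{lemma}\label{lem-theta}
\begin{enumerate}[\upshape(a)]
\item The operator $\Theta^2$ acts on $W_\lambda$ as the scalar
$\lambda$.
\item $\iota^2=\iota$, $\ \iota W_0=W_0\iota=0$, and
$W_0W_0\subseteq W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Oc\otimes\Oc$ with $\End(\Oc)$ by means of the inner
product. Then
$\Theta(X)=\frac18\bigl(X+\sum_{i=1}^7\ell_iX\ell_i^{-1}\bigr)$. For
a subset $I$ of $\{1,\dots,7\}$ of size $r\leq3$, let $\ell_I$ be the
product of the $\ell_i$ with $i\in I$, in increasing order.
Conjugation by $\ell_i$ multiplies $\ell_I$ by $(-1)^{r-1}$ if
$i\in I$, and by $(-1)^r$ otherwise. These $64$ patterns of signs are
distinct, so the $\ell_I$ form a basis of $\End(\Oc)$. The eigenvalue
of $\Theta$ on $\ell_I$ is
\[
\tfrac18\bigl(1+(-1)^r(7-2r)\bigr)=1,\ -\half,\ \half,\ 0
\qquad\text{for } r=0,\ 1,\ 2,\ 3 .
\]
The map $\ell_I$ is skew-symmetric for $r=1,2$. For $r=3$ it is
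symmetric, and it has trace zero because it is conjugate to its
negative. This gives (a), together with $\iota^2=\iota$ and
$\iota W_0=0$.

Octonion conjugation preserves $\iota$ and $W_0$, so also
$W_0\iota=0$. Finally, for $v,w\in W_0$ the tensor $vw$ is symmetric,
and $(vw,\iota)=(w,\bar v\iota)=0$.
\end{proof}

Define
\[
a_{12}=\iota\otimes\int x^{\otimes(n-2)}\,dx\ \in P_n ,
\]
and define $a_{ij}$ in the same way, with $\iota$ in positions $i$
and $j$. The group $\Sym(n)$ acts on $(P_n,\circ)$ by permuting the
tensor factors.

\begin{proposition}\label{prop-oct}
The element $a_{12}$ is a $\frac14$-axis of $(P_n,\circ)$. Its
$\lambda$-eigenspace is
$P_n\cap(W_\lambda\otimes\Oc^{\otimes(n-2)})$, and $\tau(a_{12})$ is
the transposition $(12)$.
\end{proposition}

\begin{proof}
Let $v\in P_n$ and let $x$ be a unit vector. As $v$ is fixed by
$\ell_{\bar x}^{\otimes n}$,
\[
(1\otimes1\otimes\ell_x^{\otimes(n-2)})\,v
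=(\ell_{\bar x}\otimes\ell_{\bar x}\otimes1)\,v .
\]
The integral of the right side is $(\Theta\otimes1)v$. Hence
$a_{12}v=(\Theta^2\otimes1)v$. By Lemma~\ref{lem-theta}(a),
$\Theta^2$ commutes with $\mathrm O(8)$, so $a_{12}v\in P_n$. It
therefore equals its conjugate $va_{12}$, and
$a_{12}\circ v=(\Theta^2\otimes1)v$.

This gives the eigenspaces. As $a_{12}$ lies in the $1$-eigenspace,
it is an idempotent. The map $\tau(a_{12})$ is the automorphism
$(12)$. The remaining fusion rules follow from
Lemma~\ref{lem-theta}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-oct}]
For a perfect matching $m$ of $\{1,\dots,n\}$, let $\iota_m$ be the
tensor with a copy of $\iota$ in each pair of positions of $m$. By
the first fundamental theorem for the orthogonal group \cite{We}, the
$\iota_m$ span $P_n$. They are distinct, and for $n\geq6$ they are
permuted faithfully by $\Sym(n)$. So the $n-1$ axes $a_{i,i+1}$ have
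Miyamoto group $\Sym(n)$.

Let $V$ be a nonzero subspace of $P_n$ that is invariant under
multiplication by these axes. By Lemma~\ref{lem-basic}, it is
invariant under $\Sym(n)$ and under the projection $Q_{ij}$ onto the
$1$-eigenspace of each $a_{ij}$. The product of the $Q_{ij}$ over the
pairs of $m$ is the orthogonal projection onto $\R\iota_m$. Some
$\iota_m$ is not perpendicular to $V$, and so it lies in $V$. Then
they all do, and $V=P_n$. This proves irreducibility. It applies in
particular to nonzero ideals and to the subalgebra generated by the
$a_{i,i+1}$. The form is provided by Lemma~\ref{lem-closed}.

The $1$-eigenspace of $a_{12}$ is $\iota\otimes P_{n-2}$, which is
isomorphic to $P_{n-2}$. For $v$ in this space put $v'=(13)v$ and
$v''=(23)v$. The projection of $x\otimes y$ onto $W_1$ is
$(x,y)\iota$, so $Q_{12}v'=Q_{12}v''=\frac18v$. In particular, any
two of $v,v',v''$ have inner product $\frac18(v,v)$. The vector
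$v'+v''-\frac14v$ is fixed by $(12)$ and killed by $Q_{12}$, so it
lies in the $0$-eigenspace. Its inner product with $v'$ is
$\frac{35}{32}(v,v)$. Thus $v\mapsto v'+v''-\frac14v$ embeds the
$1$-eigenspace in the $0$-eigenspace.
\end{proof}

For $n\leq16$ the $\iota_m$ are linearly independent, as one sees by
placing a different basis vector on each pair of a matching. In that
range $P_n$ has dimension $1\cdot3\cdots(n-1)$.

\section{Three-generated algebras of Jordan type}\label{sec-three}

We return to an arbitrary field $\F$ and any $\eta\neq0,1$. The
fusion rules say very little about vectors that are negated by every
Miyamoto involution, and we now exploit this.

Let $D$ be the set of six transpositions of $\Sym(4)$. Number the
three pairs of commuting transpositions by $\Z/3\Z$, and let $\bar t$
be the number of the pair containing $t$. Each $t$ acts on $\Z/3\Z$
as the transposition fixing $\bar t$. Form the algebra
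\[
B=M_\eta(D)\ \oplus\ \widehat{M_{1-\eta}(D)}\ \oplus\ \tC(\eta).
\]
The first summand has basis $p_t$. The second has a basis consisting
of its Matsuo axes $q_t$ and its adjoined identity $\varepsilon$. The
third has basis $c_i$. By Lemma~\ref{lem-basic}, the elements
\[
a_t=p_t+(\varepsilon-q_t)+c_{\bar t}\qquad(t\in D)
\]
are $\eta$-axes of $B$, and $\tau(a_t)$ is the natural action of $t$.

Let $W$ be the space with basis $w_i$, for $i\in\Z/3\Z$. Let $\omega$
be the alternating form on $W$ with $\omega(w_i,w_{i+1})=1$; it is
negated by every transposition. Define linear maps
$\varphi,\psi\colon B\to W$ and $\chi\colon B\to\F$ by
\[
\begin{array}{c||cccc}
&p_t&q_t&c_i&\varepsilon\\ \hline\hline
\varphi&w_{\bar t}&0&-w_i&0\\
\psi&0&w_{\bar t}&w_i&0\\
\chi&0&0&0&\eta
\end{array}
\]
and put $\mu(x,y)=\omega(\varphi x,\psi y)+\omega(\varphi y,\psi x)$.
The form $\mu$ is symmetric. The maps $\varphi$ and $\psi$ commute
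with $\Sym(4)$ and kill each $a_t$. Therefore, for $t\in D$ and
$x,y\in B$,
\begin{equation}\label{eq-mu}
\mu(a_t,x)=0,\quad \mu(tx,ty)=-\mu(x,y),\quad
\chi(a_t)=\eta,\quad \chi(tx)=\chi(x).
\end{equation}

Now let $C$ be a commutative algebra spanned by a sequence
$z_1,z_2,\dots$. Let $N$ be a space with basis $n_0,n_1,\dots$, and
let $h$ be a further basis vector. Define a commutative product $*$
on
\[
\tilde B=B\oplus N\oplus\F h\oplus C
\]
by keeping the given product on $C$ and setting, for $x,y\in B$,
\begin{gather*}
x*y=xy+\mu(x,y)n_0,\qquad x*n_j=\chi(x)n_j,\qquad h*n_j=n_{j+1},\\
n_0*n_0=h,\qquad n_j*n_j=z_j\quad(j\geq1).
\end{gather*}
All the remaining products are zero.

\begin{lemma}\label{lem-wild}
Each $a_t$ is an $\eta$-axis of $\tilde B$.
\end{lemma}

\begin{proof}
By \eqref{eq-mu}, multiplication by $a_t$ is unchanged on $B$. It is
the scalar $\eta$ on $N$ and zero on $\F h\oplus C$. So $\tau(a_t)$
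acts as $t$ on $B$, as $-1$ on $N$, and as $1$ on $\F h\oplus C$. By
\eqref{eq-mu} again, this map respects each of the defining products.

Let $B^t$ be the subalgebra of $B$ fixed by $t$. The form $\mu$
vanishes on $B^t\times B^t$. Hence the fixed subalgebra of
$\tau(a_t)$ in $\tilde B$ is the direct sum of the algebras $B^t$,
$\F h$, and $C$, where $B^t=B_1(a_t)\oplus B_0(a_t)$ has its original
product. This gives the remaining fusion rules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-wild}]
Let $A$ be the subalgebra of $\tilde B$ generated by
$\cA=\{a_{12},a_{23},a_{34}\}$. It is invariant under $\Sym(4)$,
which is its Miyamoto group, and $\bar\cA$ consists of the six axes
$a_t$. We must show that $A$ contains $C$.

If $t$ and $t'$ are distinct commuting transpositions, then $A$
contains
\[
a_t-a_t*a_{t'}=p_t+q_{t'} .
\]
It therefore contains $x+y$, where
\[
x=p_{13}+p_{14}-p_{23}-p_{24},\qquad
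y=q_{24}+q_{23}-q_{14}-q_{13}.
\]
Since $p_{34}(p_{13}+p_{14})=\eta p_{34}=p_{34}(p_{23}+p_{24})$, we
have $p_{34}x=0$. Similarly $q_{34}y=0$. Hence $A$ contains
$a_{34}*(x+y)=y$.

The component of $y$ in the $0$-eigenspace of $a_{24}$ is its
component in the $1$-eigenspace of $q_{24}$. By
Example~\ref{eg-matsuo}, this is
\[
\Bigl(1+\frac{1-\eta}2-\frac{1-\eta}2\Bigr)q_{24}=q_{24}.
\]
So $A$ contains $q_{24}$, hence every $q_t$, and then every $p_t$.
Now $p_{12}*q_{13}=\pm n_0$. Thus $A$ contains in turn $n_0$, then
$h$, then all the $n_j$, and finally all the $z_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} J.H. Conway and D.A. Smith, \emph{On Quaternions and
Octonions}, A K Peters, 2003.

\bibitem{CH} H. Cuypers and J.I. Hall, The $3$-transposition groups
with trivial center, \emph{J. Algebra} \textbf{178} (1995), 149--193.

\bibitem{DRS} T. De Medts, L. Rowen, and Y. Segev, Primitive
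$4$-generated axial algebras of Jordan type, arXiv:2301.02509.

\bibitem{De} J. Desmet, Solid lines in axial algebras of Jordan type
$\frac12$ and Jordan algebras, arXiv:2403.18808.

\bibitem{FS} D.R. Farkas and L.W. Small, Algebras which are nearly
finite dimensional and their identities, \emph{Israel J. Math.}
\textbf{127} (2002), 245--251.

\bibitem{Fi} B. Fischer, Finite groups generated by
$3$-transpositions.~I, \emph{Invent. Math.} \textbf{13} (1971),
232--246.

\bibitem{GS} I. Gorshkov and S. Shpectorov, Axial algebras: questions
and conjectures, arXiv:2606.30048.

\bibitem{GSS} I. Gorshkov, S. Shpectorov, and A. Staroletov, Solid
subalgebras in algebras of Jordan type half, arXiv:2401.16218.

\bibitem{GSt} I. Gorshkov and A. Staroletov, On primitive
$3$-generated axial algebras of Jordan type, \emph{J. Algebra}
\textbf{563} (2020), 74--99.

\bibitem{HRS} J.I. Hall, F. Rehren, and S. Shpectorov, Primitive
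axial algebras of Jordan type, \emph{J. Algebra} \textbf{437} (2015),
79--115; arXiv:1403.1898.

\bibitem{HSS} J.I. Hall, Y. Segev, and S. Shpectorov, On primitive
axial algebras of Jordan type, \emph{Bull. Inst. Math. Acad. Sin.
(N.S.)} \textbf{13} (2018), 397--409.

\bibitem{Ma} A. Matsuo, $3$-transposition groups of symplectic type
and vertex operator algebras, \emph{J. Math. Soc. Japan} \textbf{57}
(2005), 639--649.

\bibitem{Mi} M. Miyamoto, Griess algebras and conformal vectors in
vertex operator algebras, \emph{J. Algebra} \textbf{179} (1996),
523--548.

\bibitem{RS} L. Rowen and Y. Segev, Axes in non-associative algebras,
\emph{Turkish J. Math.} \textbf{45} (2021), 2366--2381.

\bibitem{Sa} S. Sakuma, $6$-transposition property of
$\tau$-involutions of vertex operator algebras, \emph{Int. Math. Res.
Not.} (2007); arXiv:math/0608709.

\bibitem{We} H. Weyl, \emph{The Classical Groups: Their Invariants
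and Representations}, Princeton University Press, 1939.

\end{thebibliography}
\end{document}
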